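\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Companions of curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A companion of a curve over a number field is a curve that becomes isomorphic to it over every completion. We prove that the Hasse principle for isomorphisms of curves fails in every genus $g\geq2$ and over every number field. A curve of genus $2$ has at most one companion other than itself, while the largest number of companions in genus between $2$ and $g$ grows like $g^{\Theta(\log g)}$, uniformly in the field.
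\end{abstract}

\maketitle

\section{Introduction}

A curve of genus $0$ over a number field $k$ is determined by its base changes to the completions of $k$, by the Hasse--Minkowski theorem. In genus $1$ this is false, and the failure is governed by the Tate--Shafarevich group. Mazur \cite{Maz} calls two varieties \emph{companions} if they are isomorphic over every completion. He shows that a curve of genus $g\geq2$ has finitely many companions; see also \cite{BS}. This leaves two questions. In which genera, and over which fields, is every curve determined by its localizations? And how many companions can a curve have? We answer the first question, and we find the order of magnitude of the logarithm of the number in the second one.

Finite Galois modules with non-zero, everywhere locally trivial cohomology classes are classical, see \cite{BS}, \cite{DZ}. Since every finite \'etale group scheme is the automorphism group of a curve \cite{Bra}, there are curves with non-trivial companions in \emph{some} genus. We know of no earlier result for a prescribed genus, or on the growth of their number. A different local-global principle, for the property of being a twist of a given abelian variety up to isogeny, is studied in \cite{Fit}, \cite{CLL}.

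We prove that, for every $k$ and every $g\geq2$, infinitely many curves of genus $g$ over $k$ have a non-trivial companion (Theorem \ref{every}). In genus $2$ such a companion is unique, and it is a quadratic twist (Theorem \ref{two}). In large genus there can be more companions than any power of the genus: if $N_k(g)$ is the largest number of companions of a curve over $k$ of genus between $2$ and $g$, then
$$
\left(\tfrac19-o(1)\right)(\log_2g)^2\leq\log_2N_k(g)\leq(1+o(1))(\log_2g)^2,
$$
uniformly in $k$ (Theorem \ref{growth}). We do not determine the constant between $1/9$ and $1$.

Companions are twists, so our method is to compare cocycles with values in the automorphism group. The examples in a prescribed genus are given by explicit equations.

\subsection{Outline} Section \ref{method} translates the problem into group theory, collects the lemmas that we need, and works out an example over $\mathbb{Q}$. Section \ref{SecTwo} treats genus $2$. In Section \ref{SecEvery} we construct companions, first in even genus and genus $3$, and then in the remaining odd genera. Section \ref{SecNumber} contains the two bounds for $N_k(g)$.

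\subsection{Notation} The letter $k$ stands for a number field, $\bar k$ for an algebraic closure, and $G_k$ for $\Gal(\bar k/k)$. For a place $v$, finite or infinite, $k_v$ is the completion, $G_v\subseteq G_k$ is any decomposition group, and $(\,,\,)_v$ is the quadratic Hilbert symbol. We write ${}^\sigma a$ for the image of $a$ under $\sigma$.

From now on, curves are smooth, projective, geometrically connected and, apart from conics and lines, of genus at least $2$. The groups $\Aut(C)$ and the sets $\Isom(C_1,C_2)$ are taken over $\bar k$. They are finite, and $|\Aut(C)|\leq84(g-1)$ by Hurwitz's theorem. The set of $k$-isomorphism classes of companions of $C$, including $C$ itself, is $\Comp(C)$.

The groups $\mathrm{C}_n$, $D_n$, $S_n$, $A_n$ are the cyclic group of order $n$, the dihedral group of order $2n$, and the symmetric and alternating groups. The four-group is $V_4$.

\section{The method for finding companions}\label{method}

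Let $C/k$ be a curve, let $A=\Aut(C)$, and let $\Gamma$ be the image of $G_k$ in the automorphism group of $A$.

\subsection{Companions as cocycles} Two curves are isomorphic over $k$, respectively over $k_v$, if and only if $G_k$, respectively $G_v$, has a fixed point in their set of isomorphisms. In particular every companion $C'$ of $C$ is a twist. An isomorphism $\phi\colon C'\to C$ over $\bar k$ gives the cocycle $\xi_\sigma=\phi\circ{}^\sigma\phi^{-1}$, and this identifies the twists of $C$ with $\operatorname{H}^1(G_k,A)$, see \cite[III.1]{Ser}. The companions are the classes that are trivial on all the groups $G_v$.

\begin{definition}
A cocycle $\xi$ is \emph{pointwise trivial} if for each $\sigma$ there is an $a\in A$, depending on $\sigma$, such that $\xi_\sigma=a^{-1}\cdot{}^\sigma a$.
\end{definition}

Such a cocycle is trivial on the kernel of the action, so it factors through $\Gamma$. For abelian $A$ these are the local conditions of Dvornicich and Zannier \cite{DZ}.

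\begin{lemma}\label{cheb}
The cocycle of a companion of $C$ is pointwise trivial. If $C_1$ and $C_2$ are companions of $C$, then $G_k$ acts on $\Isom(C_1,C_2)$ through $\Gamma$, with the same permutation character as on $A$.
\end{lemma}

\begin{proof}
Let $\sigma\in G_k$. By Chebotarev's theorem, $\sigma$ acts on the finite set $\Isom(C_i,C)$ like an element of some decomposition group. Hence it fixes an isomorphism $\phi_i\colon C_i\to C$. If the cocycle of $C_i$ is defined by $\phi$, and $\phi_i=a\phi$, this says that $\xi_\sigma=a^{-1}\cdot{}^\sigma a$. Moreover, $a\mapsto\phi_2^{-1}a\phi_1$ is a bijection $A\to\Isom(C_1,C_2)$ that commutes with $\sigma$. This gives the second statement.
\end{proof}

\subsection{Auxiliary results} The first lemma rules out companions. The other two help to construct them.

\begin{lemma}\label{small}
Let a finite group $\Gamma$ act on a group $A$ isomorphic to $\mathrm{C}_2$, $V_4$, $\mathrm{C}_{10}$, $S_3$ or $S_4$. Then every pointwise trivial cocycle is a coboundary.
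\end{lemma}

\begin{proof}
We may assume that the action is faithful. In the three abelian cases the Sylow subgroups of $\Gamma$ are then cyclic. The class vanishes on each of them, so it vanishes.

Let $A=S_n$ with $n\in\{3,4\}$. The action is conjugation through an embedding $r\colon\Gamma\to S_n$, and $r'(\sigma)=\xi_\sigma r(\sigma)$ is a homomorphism with $r'(\sigma)$ conjugate to $r(\sigma)$ for each $\sigma$. Thus $r$ and $r'$ are faithful permutation representations with the same character, and so with the same number of orbits. We must show that they are isomorphic.

If they are transitive of degree $4$, then $\Gamma$ is $\mathrm{C}_4$, $V_4$, $A_4$, $S_4$ or $D_4$. The first four groups have only one faithful transitive action of degree $4$, and the two actions of $D_4$ have different characters. Otherwise, if $3$ divides $|\Gamma|$, then $\Gamma$ is $\mathrm{C}_3$ or $S_3$, and both actions consist of the unique transitive action of degree $3$ and possibly a fixed point. In the remaining case all orbits have length at most $2$, and the action is determined by the linear constituents of its character.
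\end{proof}

\begin{lemma}\label{primes}
For every $r\geq1$ there are generators $\pi_1,\dots,\pi_r$ of distinct prime ideals of odd norm in $k$, such that each $\pi_i$ is a square at all places above $2$ and $\infty$, and at the places $(\pi_j)$ with $j\neq i$. The extension $k(\sqrt{\pi_1},\dots,\sqrt{\pi_r})/k$ has group $\mathrm{C}_2^r$, and all its decomposition groups are cyclic.
\end{lemma}

\begin{proof}
Every ray class contains infinitely many primes. So we can choose, one after another, totally positive generators $\pi_j\equiv1\pmod{8\pi_1\cdots\pi_{j-1}}$ of prime ideals. Then $\pi_j$ is a square above $2$ and $\infty$, and at $(\pi_i)$ for $i<j$. For such $i$ we have $(\pi_i,\pi_j)_v=1$ at all $v\neq(\pi_j)$. By Hilbert reciprocity the same holds at $(\pi_j)$, so $\pi_i$ is a square there. The extension is unramified outside the $(\pi_j)$, and its completion at $(\pi_j)$ is generated by $\sqrt{\pi_j}$.
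\end{proof}

\begin{lemma}\label{stab}
Let $B\subseteq\PGL_2(\bar k)$ be a finite non-cyclic group and $S_0\subseteq\mathbb{P}^1(\bar k)$ a finite $B$-stable set, possibly empty. For all but finitely many $B$-orbits $T$, the stabilizer of $S_0\cup T$ in $\PGL_2(\bar k)$ is $B$. Each of these sets $S_0\cup T$ is projectively equivalent to only finitely many of the others.
\end{lemma}

\begin{proof}
The normalizer of $B$ is finite, because it permutes the finitely many points with non-trivial stabilizer in $B$, and there are at least three such points. The subgroups of $\PGL_2(\bar k)$ of a given finite order form finitely many conjugacy classes. It follows that $B$ lies in only finitely many subgroups of any given order.

If $T$ is a free orbit, then $|T|\geq4$, so the stabilizer of $S_0\cup T$ has order at most $(|S_0|+|B|)!$. Hence all these stabilizers lie in one finite subset of $\PGL_2(\bar k)$. Let $h\notin B$ be in that subset. If $h$ stabilizes $S_0\cup Bt$, then $h(t)\in S_0$ or $h(t)=b(t)$ for some $b\in B$, which happens for finitely many $t$. Finally, an equivalence between two sets with stabilizer $B$ normalizes $B$, and this gives the last statement.
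\end{proof}

We will also use the following standard fact. Let $f,f'$ be squarefree binary forms of degree $2g+2$ over a field $E$ of characteristic $0$. The curves $y^2=f$ and $y^2=f'$ are isomorphic over $E$ if and only if
\begin{equation}\label{iso}
f\circ M=e^2f'\qquad\text{for some }M\in\GL_2(E),\ e\in E^*.
\end{equation}

\begin{example}
Put $c=-27\cdot19^2=-3\cdot57^2=-9747$ and $f=x^6+x^3+c$. The curves
$$
y^2=x^6+x^3-9747,\qquad y^2=-3(x^6+x^3-9747)
$$
are isomorphic over $\mathbb{R}$ and over every $\mathbb{Q}_p$, but not over $\mathbb{Q}$.

Indeed, if $r^3=c$, then $x^6f(r/x)=cf(x)$. So the curves are isomorphic over any field in which $-3$ is a square or $19$ is a cube. The former holds in $\mathbb{Q}_p$ for $p\equiv1\pmod3$, and the latter in all other completions; this is the polynomial $(x^2+x+1)(x^3-19)$ of \cite{BB}. As $c\notin\{0,1/4,-1/50\}$, the automorphism group is $D_6$, see \cite{CQ}. Thus the stabilizer of the roots of $f$ consists of the maps $x\mapsto\zeta x$ with $\zeta^3=1$, and $x\mapsto r/x$ with $r^3=c$. Only the identity is defined over $\mathbb{Q}$, and $-3$ is not a square, so \eqref{iso} has no rational solution.
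\end{example}

\section{Companions of curves of genus $2$}\label{SecTwo}

Let $C$ have genus $2$ and hyperelliptic involution $\iota$. We write $-a$ for $\iota a$, and $\bar a$ for the class of $a\in A$ in $\bar A=A/\langle\iota\rangle$. The possible groups were found by Bolza, see \cite{CQ}:

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$A$ & $\mathrm{C}_2$ & $V_4$ & $\mathrm{C}_{10}$ & $D_4$ & $D_6$ & $G_{24}$ & $\GL_2(\mathbb{F}_3)$\\
\hline
$\bar A$\rule{0pt}{11pt} & $1$ & $\mathrm{C}_2$ & $\mathrm{C}_5$ & $V_4$ & $S_3$ & $S_3\times\mathrm{C}_2$ & $S_4$\\
\hline
\end{tabular}
\end{center}

Here $G_{24}=\{(s,d)\in S_3\times D_4:\operatorname{sgn}(s)=\varepsilon(d)\}$, where $\varepsilon\colon D_4\to\{\pm1\}$ has a four-group as its kernel. It is the automorphism group of $y^2=x^6+1$. In the four non-abelian cases $\iota$ generates the centre.

\begin{theorem}[Genus $2$]\label{two}
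A curve $C$ of genus $2$ over $k$ has at most one companion other than itself. If it has one, then $\Aut(C)$ is not abelian and the companion is a quadratic twist of $C$.
\end{theorem}

\begin{proof}
If $A$ is abelian, Lemmas \ref{cheb} and \ref{small} show that $\Comp(C)=\{C\}$. Assume that it is not.

We first note that an automorphism of $G_{24}$ preserves the characteristic subgroups $\mathrm{C}_3\times1$ and $1\times\ker\varepsilon$. So it acts on the quotients $D_4$ and $S_3$. Both actions are inner, the first one because it preserves $\ker\varepsilon$. Hence for $A=G_{24}$ the decomposition $\bar A\simeq S_3\times\mathrm{C}_2$ can be chosen compatible with $\Gamma$.

In all four cases, Lemma \ref{small} now shows that the cocycle of a companion becomes a coboundary in $\bar A$. So it is cohomologous to a character $\chi\colon\Gamma\to\langle\iota\rangle=\{\pm1\}$, and the companion is a quadratic twist.

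Say that $\sigma\in\Gamma$ \emph{reverses} $a\in A$ if ${}^\sigma a=-a$. The pointwise trivial characters are those that are trivial on every $\sigma$ that reverses no element. They form a group $\Sigma$. For $\bar a\in\bar A^\Gamma$ put $\chi_a(\sigma)=a^{-1}\cdot{}^\sigma a$. These characters form a subgroup $\Sigma_0\subseteq\Sigma$, and characters that agree modulo $\Sigma_0$ give the same twist. It remains to prove that $[\Sigma:\Sigma_0]\leq2$.

\emph{Case $A=D_4$.} As $\Gamma\subseteq\Aut(D_4)\simeq D_4$, we have $|\Sigma|\leq4$, and equality requires $\Gamma$ to be non-cyclic. Let $r\in A$ have order $4$. Every automorphism sends $r$ to $\pm r$, and those fixing $r$ form a cyclic group. So $\chi_r\neq1$ if $\Gamma$ is not cyclic.

\emph{Case $A=D_6=S_3\times\langle\iota\rangle$.} The automorphisms preserving the factor $S_3$ form a subgroup of index $2$, and they reverse nothing. So $|\Sigma|\leq2$.

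\emph{Case $A=G_{24}$.} An element of $\Gamma$ acting trivially on the quotient $D_4$ reverses nothing. Hence the characters in $\Sigma$ factor through the image of $\Gamma$ in $\operatorname{Inn}(D_4)\simeq V_4$. If this image is a proper subgroup, then $|\Sigma|\leq2$. If not, then $|\Sigma|\leq4$ and $\chi_a\neq1$ for $a=(1,z)$, with $z\in\ker\varepsilon$ not central.

\emph{Case $A=\GL_2(\mathbb{F}_3)$.} The automorphisms of $A$ are the pairs $(s,e)\in S_4\times\mathbb{Z}/2\mathbb{Z}$, acting by $a\mapsto\det(a)^e\,sas^{-1}$. Here $\det(a)$ is the sign of $\bar a$. Two commuting elements of $S_4$ generate a cyclic group, whose preimage in $A$ is abelian, or a four-group, whose preimage is not. So if $s$ commutes with $\bar a$, then $sas^{-1}=-a$ exactly when $\langle s,\bar a\rangle$ is a four-group. In particular, $(s,e)$ reverses nothing if $s$ has order $3$, or if $s$ has order $4$ and $e=0$. Let $H$ be the image of $\Gamma$ in $S_4$.

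If $3$ divides $|H|$, the elements of $\Gamma$ above $3$-cycles generate the preimage of $H\cap A_4$, so $|\Sigma|\leq2$. The same bound holds if $\Gamma$ is cyclic, and if $H\simeq\mathrm{C}_4$ and $\Gamma=H\times\mathbb{Z}/2\mathbb{Z}$.

We are left with $H\simeq\mathrm{C}_2$, $V_4$ or $D_4$. In each case some double transposition $\bar a$ centralizes $H$ and generates a four-group with an element of $H$. Then $\chi_a\neq1$, and we are done unless $|\Sigma|=8$. This forces $\Gamma=H\times\mathbb{Z}/2\mathbb{Z}$ with $H\simeq V_4$, since for $H\simeq D_4$ the elements $(s,0)$ of order $4$ give $|\Sigma|\leq4$. But then the four characters $\chi_a$ with $\bar a\in H$ are distinct on $H\times0$, so $|\Sigma_0|\geq4$.
\end{proof}

By the next section, the bound of Theorem \ref{two} is attained over every number field.

\section{Companions in every genus}\label{SecEvery}

We use two constructions. The first one is a geometric form of the classical polynomials $(x^2-m)(x^2-n)(x^2-mn)$ that have a root everywhere locally. The second one rests on the existence of homomorphisms to $A_4$ that are conjugate element by element without being conjugate, a phenomenon studied by Larsen \cite{Lar}.

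\subsection{Even genus and genus $3$} Let $m=\pi_1$ and $n=\pi_2$ be as in Lemma \ref{primes}. At each place, one of $m$, $n$, $mn$ is a square. The symbols $(-1,2)_v$ and $(m,n)_v$ are trivial for all $v$. The symbols $(-1,n)_v$ and $(m,2)_v$ are trivial at all places but possibly one, and hence at all places. Therefore the quaternion algebra $(-m,2n)$ is split, and there are anticommuting matrices $M_1,N\in\GL_2(k)$ with $M_1^2=-m$ and $N^2=n/2$. Put
$$
M_2=(1+M_1/\sqrt m)N,\qquad M_3=(1-M_1/\sqrt m)N.
$$
The matrices $M_1,M_2,M_3$ anticommute in pairs, so they have trace zero, and $M_2^2=M_3^2=n$. Thus
$$
\det M_1=m,\qquad\det M_2=\det M_3=-n.
$$
Their classes, together with the identity, form a four-group $B\subseteq\PGL_2(\bar k)$. The Galois action exchanges $M_2$ and $M_3$, so only $1$ and $M_1$ give elements of $\PGL_2(k)$.

For a column vector $w$ of two variables let $q_i(w)=\det(w,M_iw)$. This quadratic form vanishes at the two fixed points of $M_i$, and the six points so obtained are distinct. From the anticommutation we get
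$$
q_i\circ M_i=\det(M_i)\,q_i,\qquad q_j\circ M_i=-\det(M_i)\,q_j\quad(j\neq i).
$$
The function $q_1^2/q_2^2$ is $B$-invariant of degree $4$, so it is the quotient map by $B$, and $q_3^2$ defines one of its fibres. Hence the $q_i^2$ span a pencil of quartics whose zero sets are the $B$-orbits. This pencil is Galois stable, so it has infinitely many members $F$ defined over $k$. They satisfy $F\circ M_i=\det(M_i)^2F$.

\begin{proposition}[Even genus]\label{even}
Let $g=2r\geq2$. Choose $F_1,\dots,F_r$ over $k$ in the pencil such that $f=q_1F_1\cdots F_r$ is squarefree and the stabilizer of its zeros is $B$. Then $y^2=f$ and $y^2=nf$ are non-isomorphic companions of genus $g$.
\end{proposition}

\begin{proof}
Such a choice is possible by Lemma \ref{stab}. The form $f$ has degree $2g+2$, and
$$
f\circ M_1=m^{2r+1}f,\qquad f\circ M_2=n^{2r+1}f.
$$
According to whether $n$, $m$ or $mn$ is a square in $k_v$, we solve \eqref{iso} over $k_v$ with $M=1$, $M_2$ or $M_1$. A solution $M$ over $k$ would have its class in $B\cap\PGL_2(k)$, so it would be a scalar multiple of $1$ or $M_1$. Then $n$ or $mn$ would be a square in $k$, which is false.
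\end{proof}

\begin{proposition}[Genus $3$]\label{three}
For all but finitely many members $F$ of the pencil defined over $k$, the plane quartics $C\colon z^4=F(w)$ and $C'\colon z^4=n^2F(w)$ are non-isomorphic companions.
\end{proposition}

\begin{proof}
Let $M\in\{1,M_1,M_2,M_3\}$. The map $(w:z)\mapsto(Mw:cz)$ is an isomorphism $C'\to C$ if and only if
\begin{equation}\label{quartic}
c^4n^2=\det(M)^2.
\end{equation}
This gives $16$ isomorphisms. According to whether $n$, $m$ or $mn$ is a square in $k_v$, one of them, with $M=1$, $M_2$ or $M_1$, is defined over $k_v$.

Over $\bar k$ the group $B$ is conjugate to $\{x\mapsto\pm x^{\pm1}\}$, so our curves become the curves $x^4+y^4+z^4+ax^2y^2=0$. By Henn's classification, as reproduced in \cite[Section 2, Case VII]{Lor}, these have exactly $16$ automorphisms unless $\pm a\in\{0,2,6,2\sqrt{-3}\}$. Outside finitely many members of the pencil there are therefore no other isomorphisms $C'\to C$. One defined over $k$ would have $M\in\{1,M_1\}$ and $c\in k$. Taking valuations at the prime $(n)$ in \eqref{quartic} shows that this is impossible.
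\end{proof}

\subsection{Odd genus at least $5$} Let $k'=k(\sqrt{-3})$, which may be equal to $k$, and let $\omega\in k'$ be a primitive cube root of unity. Choose a prime $p\equiv1\pmod3$ unramified in $k$, and an integer $s\equiv1\pmod{16}$ such that $p$ divides $1+3s^2$ exactly once. Put
$$
\beta=\frac{1+s\sqrt{-3}}2,\qquad\gamma=\frac{1-s\sqrt{-3}}2.
$$
These are algebraic integers with $\beta+\gamma=1$, and $\beta\gamma$ is a rational integer congruent to $1$ modulo $8$.

\begin{lemma}\label{betagamma}
None of $\beta$, $\gamma$, $\beta\gamma$ is a square in $k'$, but one of them is a square in each completion of $k'$.
\end{lemma}

\begin{proof}
Each of the three has valuation $1$ at some prime of $k'$ above $p$. The product $\beta\gamma$ is a square above $2$ and $\infty$. At any other place, if $\beta$ and $\gamma$ are units, then one of the three is a square. If one of $\beta$, $\gamma$ is not a unit, the other is congruent to $1$, and so it is a square.
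\end{proof}

In coordinates $x,y,z$ over $k$, consider the linear forms
$$
x_1=\sqrt\beta\sqrt\gamma\,x,\qquad x_2=\sqrt\beta\,(y+\sqrt{-3}\,z),\qquad x_3=\sqrt\gamma\,(y-\sqrt{-3}\,z).
$$
The quadratic forms $Q_j=x_1^2+\omega^jx_2^2+\omega^{2j}x_3^2$, for $j=0,1,2$, have rational coefficients. Let $X$ be the conic $Q_0=0$. Let $O\simeq S_4$ be the group of linear maps of determinant $1$ that permute the $x_i$ up to sign. It acts faithfully on $X$. The maps inducing an even permutation form a subgroup $B\simeq A_4$, and those inducing the trivial permutation form the normal four-group $V$. Up to cube roots of unity, the elements of $B$ fix $Q_1$ and $Q_2$, and those of $O\setminus B$ exchange them.

\begin{lemma}\label{mirror}
The set $O\setminus B$ has an element defined over $k_v$ for every $v$, but no element defined over $k$.
\end{lemma}

\begin{proof}
An element of $G_k$ that fixes $\sqrt{-3}$ multiplies $(x_1,x_2,x_3)$ by $(\varepsilon\varepsilon',\varepsilon,\varepsilon')$, where $\varepsilon$, $\varepsilon'$ are the signs by which it acts on $\sqrt\beta$, $\sqrt\gamma$. Any other element fixes $x_1$ and exchanges $x_2$ with $x_3$, up to signs. Hence $G_k$ acts on $O$ by conjugation, through a subgroup of a dihedral group of order $8$ containing $V$. By Lemma \ref{betagamma}, the image of $G_k$ contains $V$, while the image $H_v$ of $G_v$ never does.

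The centralizer of $V$ in $O$ is $V$, so no element of $O\setminus B$ is fixed by $G_k$. The group $H_v$ has order at most $4$, so it is abelian. If it is not contained in $V$, it contains an element of $O\setminus B$, which it centralizes. If it is contained in $V$, it has order at most $2$, and its centralizer contains a Sylow $2$-subgroup of $O$. This subgroup is not contained in $B$.
\end{proof}

On $X$, the forms $Q_1$ and $Q_2$ cut out two disjoint sets of four distinct points. The function $(Q_1/Q_2)^3$ is $B$-invariant of degree $12$, so it is the quotient map by $B$. For odd $g\geq5$ write $(g+1)/2=3r+j$ with $r\geq1$ and $j\in\{0,1,2\}$, and put
$$
F=P_j\prod_{i=1}^r(Q_1^3-\lambda_iQ_2^3),\qquad P_0=1,\quad P_1=Q_1,\quad P_2=Q_1Q_2.
$$
This is a form of degree $g+1$. By Lemma \ref{stab} we can choose the $\lambda_i\in k$ so that $F$ cuts out a set $S$ of $2g+2$ distinct points of $X$, with stabilizer $B$. Let $F'$ be obtained from $F$ by exchanging $Q_1$ and $Q_2$, and let $S'$ be its zero set on $X$.

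\begin{proposition}[Odd genus]\label{odd}
The double covers $C\colon t^2=F$ and $C'\colon t^2=F'$ of $X$ are non-isomorphic companions of genus $g$.
\end{proposition}

\begin{proof}
Let $h\in O\setminus B$. Then $F\circ h=\zeta F'$ with $\zeta^3=1$. If $h$ is defined over $k_v$, then $\zeta\in k_v$, and $\zeta=(\zeta^2)^2$ is a square. So $h$ lifts to an isomorphism $C'\to C$ over $k_v$. By Lemma \ref{mirror} the curves are companions.

An isomorphism $C'\to C$ over $k$ commutes with the hyperelliptic involutions, so it induces an automorphism of $X$ over $k$ taking $S'$ to $S$. Since the stabilizer of $S$ is $B$, the automorphisms taking $S'$ to $S$ are exactly the elements of $O\setminus B$. This contradicts Lemma \ref{mirror}.
\end{proof}

The three propositions give the answer to our first question.

\begin{theorem}[Every genus]\label{every}
For every number field $k$ and every $g\geq2$ there are infinitely many curves of genus $g$ over $k$, pairwise non-isomorphic over $\bar k$, each of which has a companion not isomorphic to it over $k$.
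\end{theorem}

\begin{proof}
Use Proposition \ref{even}, \ref{three} or \ref{odd}, and let $F_r$, $F$ or $\lambda_r$ vary. The branch set is determined by the curve up to projective equivalence. For the hyperelliptic curves this is clear, and for the quartics the map $(w:z)\mapsto w$ is the quotient by the centre of the automorphism group. By the last statement of Lemma \ref{stab}, infinitely many $\bar k$-isomorphism classes occur.
\end{proof}

\section{The number of companions}\label{SecNumber}

Let $N=|\Aut(C)|$. A cocycle is determined by its values on generators of $\Gamma$. But $\Gamma$ may need on the order of $(\log N)^2$ generators, so this only bounds $\log|\Comp(C)|$ by a multiple of $(\log N)^3$. We save a logarithm by using a subgroup that has the same orbits as $\Gamma$. That few elements suffice to generate such a subgroup is familiar from algorithms for permutation groups \cite{Ses}; we include a proof.

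\begin{lemma}\label{orbits}
Let a finite group $\Gamma$ act on a set with $N$ elements. Some subgroup generated by $\lceil\log_2N\rceil$ elements has the same orbits as $\Gamma$.
\end{lemma}

\begin{proof}
Let $W$ be the orthogonal complement of the $\Gamma$-invariant vectors in the real permutation representation. Let $U\subseteq W$ be a subspace and $P$ the orthogonal projection onto it. The average of $\operatorname{tr}(P\sigma)$ over $\sigma\in\Gamma$ is zero, so $\operatorname{tr}(P\sigma)\leq0$ for some $\sigma$. Let $U'$ be the space of vectors in $U$ fixed by this $\sigma$. Extending an orthonormal basis of $U'$ to an orthonormal basis $(u_i)$ of $U$, we find
$$
0\geq\operatorname{tr}(P\sigma)=\sum_i\langle\sigma u_i,u_i\rangle\geq\dim U'-(\dim U-\dim U').
$$
Thus $\dim U'\leq\frac12\dim U$. Starting from $U=W$, of dimension less than $N$, we obtain $\lceil\log_2N\rceil$ elements with no common non-zero fixed vector in $W$. They generate a subgroup with the same invariant vectors as $\Gamma$, and hence with the same orbits.
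\end{proof}

\begin{proposition}[Upper bound]\label{upper}
A curve $C/k$ with $N$ automorphisms over $\bar k$ has at most $N^{\lceil\log_2N\rceil}$ companions.
\end{proposition}

\begin{proof}
Let $d=\lceil\log_2N\rceil$, and let $H=\langle\sigma_1,\dots,\sigma_d\rangle\subseteq\Gamma$ have the same orbits as $\Gamma$ on $A$. Let $C_1$, $C_2$ be companions of $C$. The number of orbits of a subgroup depends only on the permutation character. By Lemma \ref{cheb}, the groups $H$ and $\Gamma$ therefore have the same number of orbits on $\Isom(C_1,C_2)$. So they have the same orbits on this set, and in particular the same fixed points.

Choose for each companion an isomorphism to $C$ over $\bar k$, and record the values $(\xi_{\sigma_1},\dots,\xi_{\sigma_d})\in A^d$ of its cocycle. If $\phi_1\colon C_1\to C$ and $\phi_2\colon C_2\to C$ give the same values, then $\phi_2^{-1}\phi_1$ is fixed by $H$. Hence it is fixed by $\Gamma$, and $C_1\simeq C_2$ over $k$.
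\end{proof}

\begin{remark}
This argument and Lemma \ref{cheb} use only the finiteness of the automorphism group. So the same bound holds for every smooth projective variety with $N$ automorphisms over $\bar k$.
\end{remark}

For the lower bound we use the module that underlies Burnside's examples of outer automorphisms preserving all conjugacy classes \cite{Bur}.

\begin{proposition}[Lower bound]\label{lower}
For every $k$ and every $r\geq2$ there is a curve $C/k$ of genus $g=1+4^{r-1}(r2^r-4)$ with
$$
|\Comp(C)|\geq\frac{2^{r^2}}{84(g-1)}.
$$
\end{proposition}

\begin{proof}
Put $q=2^r$. Lemma \ref{primes} gives an extension $L/k$ and a surjective homomorphism $t\colon G_k\to(\mathbb{F}_q,+)$, with kernel $G_L$, such that $|t(G_v)|\leq2$ for all $v$. Let $M=\mathbb{F}_q^2$, with the action
$$
{}^\sigma(x,y)=(x,\,y+t(\sigma)x).
$$
For each of the $2^{r^2}$ additive maps $\lambda\colon\mathbb{F}_q\to\mathbb{F}_q$, the formula $\xi_\sigma=(0,\lambda(t(\sigma)))$ defines a cocycle. It is a coboundary on every $G_v$. This is clear if $t(G_v)=0$. If $t(G_v)=\{0,t_0\}$ with $t_0\neq0$, it is the coboundary of $(\lambda(t_0)/t_0,\,0)$.

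We now construct a curve on which $M$ acts. Let $S\subseteq M$ be the set of pairs $(x,y)$ with $x$ in a fixed $\mathbb{F}_2$-basis of $\mathbb{F}_q$. It generates $M$, it consists of $r$ free orbits of $\Gal(L/k)$, and the sum of its elements is zero because $q\geq4$. By choosing $r$ non-conjugate primitive elements of $L$ we get an equivariant injection $S\to\bar k$, $s\mapsto\alpha_s$. Let $Y$ be the curve with function field
$$
\bar k(u)(y_s:s\in S),\qquad y_s^2=u-\alpha_s.
$$
It is a Galois cover of the $u$-line with group $(\mathbb{Z}/2\mathbb{Z})^S$. We descend it to $k$ by letting $\sigma\in G_k$ fix $u$ and send $y_s$ to $y_{{}^\sigma s}$. The covering group is then the permutation module on $S$, which maps equivariantly onto $M$ by sending the basis vector indexed by $s$ to $s$. Let $C/k$ be the quotient of $Y$ by the kernel of this map.

Then $M$ is a Galois-stable subgroup of $\Aut(C)$, and $C/M=\mathbb{P}^1$. The inertia group above $\alpha_s$ is generated by $s\neq0$, and the one above $\infty$ by $\sum_{s\in S}s=0$. The Riemann--Hurwitz formula gives $2g-2=q^2(rq/2-2)$, as claimed.

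Our $2^{r^2}$ distinct cocycles thus take values in $\Aut(C)$ and define companions of $C$. A cohomology class contains at most $|\Aut(C)|\leq84(g-1)$ cocycles, and the result follows.
\end{proof}

\begin{theorem}[Growth of the number of companions]\label{growth}
Let $N_k(g)$ be the maximum of $|\Comp(C)|$ over the curves $C/k$ of genus between $2$ and $g$. As $g\to\infty$, uniformly in the number field $k$,
$$
g^{(1/9-o(1))\log_2g}\leq N_k(g)\leq g^{(1+o(1))\log_2g}.
$$
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upper} together with Hurwitz's theorem. For the lower bound, take the largest $r$ with $r8^r\leq g$, so that $r=(1/3-o(1))\log_2g$. The curve of Proposition \ref{lower} has genus at most $g$, and at least $2^{r^2}/(84g)$ companions.
\end{proof}

\end{document}
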